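\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}

\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gp}{\mathfrak{g}/\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}

\begin{document}

\baselineskip=15pt

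\title[Isomonodromic deformations and stability]{Isomonodromic deformations
and stability: counterexamples and corrected bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected complex reductive group, and let $\nabla_0$ be a
logarithmic connection on a principal $G$--bundle over an $n$--pointed compact
Riemann surface of genus $g$. Deform $\nabla_0$ isomonodromically over
Teichm\"uller space. The main theorem of a paper of Biswas, Heu and Hurtubise
asserts that, for irreducible $\nabla_0$, the bundle is semistable outside
codimension $g$ and stable outside codimension $g-1$. That theorem is false, as
Landesman and Litt first showed, so it has no proof at full strength. We give
short proofs of the following instead:
\begin{enumerate}
\item The theorem fails for every pair $(g,n)$ that it covers. There are
explicit counterexamples of rank $8$ for $g=1$, and of rank $24$ for all
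$g\geq 2$. No Hodge theory is needed.

\item All three parts of the theorem hold, for every $G$, once $g$ and $g-1$ are
replaced by $g+1-m$ and $g-m$. Here $m$ is the largest dimension of $G/P$ for a
maximal parabolic subgroup $P$.
\end{enumerate}
The bounds in (2) are the original ones when all simple factors of $G$ have
rank one.
\end{abstract}

\maketitle

\section{Introduction}

The monodromy of a logarithmic connection on a compact Riemann surface
determines the underlying bundle only up to modification at the poles. The
Riemann--Hilbert problem asks whether, on $\PP^1$, this freedom suffices to make
the bundle trivial \cite{AB}. In higher genus one asks for a semistable bundle
of degree zero. Such a bundle
\begin{enumerate}
\item exists if the monodromy is irreducible \cite{EV},
\item need not exist otherwise \cite{EH}.
\end{enumerate}

One may instead keep the local form of the connection and move the curve.
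Throughout, $g\geq 1$ and $2g-2+n>0$, and
$$
\tau\,:\,(\cX,\cD)\,\longrightarrow\,\cT_{g,n}
$$
is the universal $n$--pointed curve over Teichm\"uller space, with fibers
$(\cX_t,\cD_t)$. Let $G$ be a connected complex reductive group that is not a
torus (for a torus every bundle is stable). A principal $G$--bundle with a
logarithmic connection $\nabla_0$ on one fiber extends uniquely to a principal
$G$--bundle $\cE_G$ on $\cX$ with an integrable logarithmic connection $\nabla$.
This is the \emph{universal isomonodromic deformation} of $\nabla_0$. Write
$\cE^t_G=\cE_G\vert_{\cX_t}$ and
$$
\cY=\{t \mid \cE^t_G \text{ is not semistable}\}\ \subset\
\cY_s=\{t \mid \cE^t_G \text{ is not stable}\}\, .
$$
Both sets are closed analytic in $\cT_{g,n}$ (Lemma \ref{lemfamily}). We call
$\nabla_0$ \emph{irreducible} if no proper parabolic subgroup of $G$ contains
its monodromy. The question is now:

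\emph{How large can $\cY$ and $\cY_s$ be?}

In rank two it was answered by Heu, extending work of Bolibruch on $\PP^1$.

\begin{theorem}[{\cite{He}}]\label{thmHeu}
If $G=\mathrm{GL}(2,\CC)$ and $\nabla_0$ is irreducible, then
$\codim\cY\geq g$ and $\codim\cY_s\geq g-1$.
\end{theorem}

Biswas, Heu and Hurtubise stated the same bounds for all $G$.

\begin{assertion}[{\cite[Theorem 1.3]{BHH}}]\label{claim}
\mbox{}
\begin{enumerate}
\item If $n=0$, then $\codim\cY\geq g$.
\item If $\nabla_0$ is irreducible, then $\codim\cY\geq g$.
\item If $g\geq 2$ and $\nabla_0$ is irreducible, then $\codim\cY_s\geq g-1$.
\end{enumerate}
\end{assertion}

\emph{Assertion \ref{claim} is false, so no proof of it, simpler or otherwise,
can be given.} This was discovered by Landesman and Litt
\cite[Corollary 1.3.3]{LL1}. For each $g\geq 2$ they found an irreducible flat
vector bundle whose isomonodromic deformations are never semistable. They use
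the Kodaira--Parshin construction and the positivity of Hodge bundles, and the
resulting bound on the rank is exponential in $g$.

We give an elementary disproof of Assertion \ref{claim}, and a short proof of a
corrected statement for all $G$. The disproof includes genus one, and its rank
does not grow with $g$ (see Section \ref{seccounter}).

\begin{theorem}\label{thmcounter}
\mbox{}
\begin{enumerate}
\item Let $g=1$, $n\geq 1$ and $G=\mathrm{GL}(8,\CC)$. There is an irreducible
$\nabla_0$ with $\cY=\cT_{1,n}$.

\item Let $g\geq 2$, $n\geq 0$ and $G=\mathrm{GL}(24,\CC)$. There is an
irreducible $\nabla_0$ with $\codim\cY\leq g-2$.
\end{enumerate}
Hence each part of Assertion \ref{claim} fails for every $(g,n)$ to which it
applies.
\end{theorem}

For the corrected statement (see Section \ref{secmain}), put
$$
m\,:=\,\max\{\dim G/P \mid P\subset G \text{ is a maximal parabolic
subgroup}\}\, .
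$$

\begin{theorem}\label{thmmain}
\mbox{}
\begin{enumerate}
\item If $n=0$, then $\codim\cY\geq g+1-m$.
\item If $\nabla_0$ is irreducible, then $\codim\cY\geq g+1-m$.
\item If $g\geq 2$ and $\nabla_0$ is irreducible, then $\codim\cY_s\geq g-m$.
\end{enumerate}
\end{theorem}

If all simple factors of $G$ have rank one, then $m=1$. For these groups
Theorem \ref{thmmain} is Assertion \ref{claim} at full strength; in particular
it contains Theorem \ref{thmHeu}. Part (1) of the assertion also holds as stated
for $\mathrm{GL}(3,\CC)$ and $\mathrm{GL}(4,\CC)$ (Proposition \ref{propsmall}).
We do not claim that the loss of $m-1$ is optimal. By the examples of
\cite{LL1}, it cannot be replaced by a constant independent of $G$.

For $G=\mathrm{GL}(r,\CC)$ we have $m=\lfloor r^2/4\rfloor$. So the general
deformation of an irreducible connection is semistable if $r<2\sqrt{g+1}$, and
stable if $r<2\sqrt{g}$. The first statement is \cite[Corollary 1.3.6]{LL1}. The
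second range was obtained, for parabolic stability, by Ramirez-Cote \cite{RC}.
Morris \cite{Mo} has related codimension bounds for nonabelian Hodge loci.

The idea of obstructing a reduction by its second fundamental form is taken
from \cite{BHH}, in the corrected form used in \cite{LL1}; no result of
\cite{BHH} is used. Lemma \ref{lemrank} is a Serre dual variant of estimates of
Landesman and Litt (\cite[Proposition 6.3.1]{LL1}, see also \cite{LL2}). These
rest on Clifford's theorem for vector bundles, whereas we need only
Riemann--Roch. Sard's theorem replaces the Harder--Narasimhan stratification of
the base. Behind Theorem \ref{thmcounter}(2) is the discovery of Bogomolov and
Tschinkel \cite{BT} that all hyperelliptic curves have unramified covers
dominating one fixed hyperbolic curve. Markovi\'c \cite{Ma} used it to disprove
the Putman--Wieland conjecture in genus two, and \cite{LL3} extends his argument
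to hyperelliptic curves of any genus. We use a variant of degree eight, written
in terms of the units that Siegel introduced for integral points \cite{Si}.

\section{Infinitesimal deformations and connections}

This section fixes notation for some classical constructions.

\subsection{Deformations of a pointed curve}

Let $Z\subset\cT_{g,n}$ be a locally closed complex submanifold, and put
$\cX_Z=\tau^{-1}(Z)$. The vector fields on $\cX_Z$ tangent to $\cD\cap\cX_Z$
form a vector bundle $\rT\cX_Z(-\log\cD)$. For $t\in Z$ and
$(X,D)=(\cX_t,\cD_t)$, the differential of $\tau$ gives an exact sequence
\begin{equation}\label{eqks}
0\longrightarrow \rT X(-D)\longrightarrow \rT\cX_Z(-\log\cD)\vert_X
\longrightarrow \rT_tZ\otimes\cO_X\longrightarrow 0\, .
\end{equation}
Its connecting homomorphism is the Kodaira--Spencer map, which here is the
inclusion
$$
\rT_tZ\,\subset\,\rT_t\cT_{g,n}\,=\,\rH^1(X,\rT X(-D))\, .
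$$

\subsection{Logarithmic connections}

The Atiyah bundle $\At(\cE_G)=(\rT\cE_G)/G$ is an extension of $\rT\cX$ by the
adjoint bundle $\ad(\cE_G)$. A logarithmic connection on $\cE_G$ is a
homomorphism
$$
\nabla\,:\,\rT\cX(-\log\cD)\,\longrightarrow\,\At(\cE_G)
$$
lifting the inclusion of $\rT\cX(-\log\cD)$ in $\rT\cX$. It restricts to each
$\cX_Z$, and in particular to each fiber.

An integrable $\nabla$ is determined by its restriction to one fiber. Away from
$\cD$ this holds because $\cT_{g,n}$ is contractible. Near $\cD$, parallel
transport in the base directions identifies $\nabla$ with the pullback of a
connection on a disc. So every integrable logarithmic connection on $(\cX,\cD)$
is the universal isomonodromic deformation of its restriction to any fiber.

\section{Extension of a reduction to a parabolic subgroup}

Let $E_G$ be a principal $G$--bundle on a compact Riemann surface $X$, and let
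$P\subset G$ be a parabolic subgroup. A reduction $E_P\subset E_G$ is the same
as a section of $E_G/P\longrightarrow X$. The pullback of the vertical tangent
bundle by this section is
$$
E_P(\gp)\,=\,\ad(E_G)/\ad(E_P)\,=\,\At(E_G)/\At(E_P)\, .
$$
We call its degree the \emph{degree} of the reduction. By definition \cite{Ra},
$E_G$ is semistable (respectively, stable) if all its reductions to maximal
parabolic subgroups have degree $\geq 0$ (respectively, $>0$).

We use two standard facts about bundles on a single curve.
\begin{itemize}
\item[(a)] If a reductive group acts on a vector space with its center acting
by scalars, then the vector bundle associated to a semistable principal bundle
is semistable \cite[Theorem 3.18]{RR}.

\item[(b)] If $E_G$ is not semistable, it has a reduction $E_Q$ to a proper
standard parabolic subgroup $Q$ with two properties. The associated Levi bundle
is semistable. Every nontrivial character of $Q$ that is a nonnegative
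combination of simple roots gives a line bundle of positive degree. This is the
Harder--Narasimhan reduction \cite{Be}, \cite{BH}.
\end{itemize}

\begin{lemma}\label{lemred}
If $E_G$ is not semistable (respectively, not stable), it has a reduction $E_P$
to a maximal parabolic subgroup such that every nonzero subsheaf of $E_P(\gp)$
has degree $\leq -1$ (respectively, $\leq 0$).
\end{lemma}

\begin{proof}
Suppose that $E_G$ is not semistable. Take $E_Q$ as in (b), and extend its
structure group to a maximal parabolic subgroup $P\supset Q$. Each composition
factor of the $Q$--module $\gp$ is an irreducible module for the Levi quotient,
and its weights are negative roots. By (a) and (b), the associated vector bundle
is semistable of negative degree. As $E_P(\gp)$ is filtered by these bundles,
its nonzero subsheaves have negative degree.

If $E_G$ is semistable but not stable, take a reduction of degree zero to a
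maximal parabolic subgroup. By (a), $\ad(E_G)$ is semistable of degree zero.
Hence so is its degree zero quotient $E_P(\gp)$.
\end{proof}

The next lemma does not involve the connection.

\begin{lemma}\label{lemfamily}
\mbox{}
\begin{enumerate}
\item The sets $\cY$ and $\cY_s$ are closed analytic in $\cT_{g,n}$.

\item Every nonempty locally closed complex submanifold $Z\subset\cT_{g,n}$
contains a point $t$ such that each reduction of $\cE^t_G$ to a maximal
parabolic subgroup extends holomorphically over a neighborhood of $t$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local on the base. Up to conjugacy there are finitely many
maximal parabolic subgroups. Let $P$ be one of them, and put $\cF=\cE_G/P$. Let
$\Lambda$ be the determinant of the vertical tangent bundle of
$\cF\longrightarrow\cX$; it is ample on the fibers $G/P$. Let $\omega$ be the
pullback to $\cF$ of $K_{\cX/\cT_{g,n}}(\cD)$, a line bundle of degree
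$e=2g-2+n>0$ on each $\cX_t$. For large $k$, the bundle
$\Lambda\otimes\omega^k$ is ample on a given fiber $\cF_{t_0}$. By Grauert's
theorem the sections of a high power $(\Lambda\otimes\omega^k)^l$ extend to the
nearby fibers. They embed $\cF\vert_U$ in $U\times\PP^N$ for a neighborhood $U$
of $t_0$.

A reduction of $\cE^t_G$ of degree $d$ is thus a curve in $\cF_t\subset\PP^N$
with Hilbert polynomial $j\mapsto l(d+ke)j+1-g$; in particular $d>-ke$. For each
$d>-ke$, let $\cH_d$ be the set of pairs $(t,C)$, where $t\in U$ and
$C\subset\cF_t$ is a closed subscheme with this Hilbert polynomial and with
$\deg(\omega\vert_C)=e$. Containment is a closed analytic condition, and degrees
are locally constant in flat families. So $\cH_d$ is closed analytic in the
product of $U$ with a projective Hilbert scheme, and $\cH_d\longrightarrow U$ is
proper.

(1) If $(t,C)\in\cH_d$, the cycle of $C$ has degree one over $\cX_t$. It is
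therefore the sum of a section and of curves in the fibers $G/P$. The degree of
$\Lambda$ is $d$ on $C$ and positive on the latter curves, so the section is a
reduction of degree $\leq d$. Thus $\cY\cap U$ (respectively, $\cY_s\cap U$) is
the union, over all $P$, of the images of the finitely many $\cH_d$ with
$d\leq -1$ (respectively, $d\leq 0$). Now apply Remmert's proper mapping
theorem.

(2) We may assume that $Z\subset U$. The pairs $(t,C)$ with $t\in Z$ and
$C\longrightarrow\cX_t$ an isomorphism form an open subset of $\cH_d\vert_Z$.
Partition these open subsets, for all $P$ and $d$, into countably many complex
manifolds $M_i$. By Sard's theorem, some $t\in Z$ is a regular value of all the
maps $M_i\longrightarrow Z$. A reduction of $\cE^t_G$ is then a point of some
$M_i$ at which this map is a submersion. A local holomorphic section through
that point gives the extension.
\end{proof}

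\section{The second fundamental form}

\subsection{The obstruction}

Let $(X,D)=(\cX_t,\cD_t)$, let $E_P\subset\cE^t_G$ be a reduction, and put
$V=E_P(\gp)$. The \emph{second fundamental form} of $E_P$ is the composition
$$
\beta\,:\,\rT X(-D)\,\stackrel{\nabla}{\longrightarrow}\,\At(\cE^t_G)
\,\longrightarrow\,\At(\cE^t_G)/\At(E_P)\,=\,V\, .
$$
It is zero exactly when the connection on $\cE^t_G$ comes from one on $E_P$.

\begin{proposition}\label{propobs}
Suppose that $E_P$ extends to a reduction $\cE_P$ over $\cX_Z$, where $Z$ is a
complex submanifold through $t$. Then $\rT_tZ$ lies in the kernel of
$$
\beta_*\,:\,\rH^1(X,\rT X(-D))\,\longrightarrow\,\rH^1(X,V)\, .
$$
\end{proposition}

\begin{proof}
On $\cX_Z$, compose $\nabla$ with the projection to $\At(\cE_G)/\At(\cE_P)$.
Restricting to $X$, we get an extension of $\beta$ to the middle term of
\eqref{eqks},
\begin{equation}\label{eqext}
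\rT\cX_Z(-\log\cD)\vert_X\,\longrightarrow\,V\, .
\end{equation}
Hence $\beta_*$ vanishes on the image of the connecting homomorphism of
\eqref{eqks}, which is $\rT_tZ$.
\end{proof}

The error in \cite{BHH} occurs at this point (see also the discussion in
\cite{LL1}). Proposition 4.3 of \cite{BHH} asserts the vanishing already in
$\rH^1(X,\mathcal{L})$, where $\mathcal{L}\subset V$ is the line subbundle
generated by the image of $\beta$. Diagram (4.14) in its proof presupposes that
\eqref{eqext} takes values in $\mathcal{L}$. This is automatic if $V$ has rank
one, but it fails in general.

\subsection{The rank of the obstruction}

\begin{lemma}\label{lemrank}
Let $\beta:L\longrightarrow V$ be a nonzero homomorphism from a line bundle to a
vector bundle on a compact Riemann surface $X$ of genus $g$. There is a nonzero
subsheaf $V'\subset V$ such that
$\beta_*:\rH^1(X,L)\longrightarrow\rH^1(X,V)$ satisfies
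$$
\rank\beta_*\,\geq\,g-\rank V'-\deg V'\, .
$$
\end{lemma}

\begin{proof}
Regard $L$ as a subsheaf of $V$. Define $V'\supset L$ by letting $V'/L$ be the
subsheaf of $V/L$ generated by its global sections, and put $k=\rank V'-1$.
A choice of $k$ generically independent sections gives an inclusion
$\cO_X^{\oplus k}\subset V'/L$. Its cokernel is a torsion sheaf of length
$\deg V'-\deg L$. Therefore
$$
h^0(V/L)\,=\,h^0(V'/L)\,\leq\,k+\deg V'-\deg L\, .
$$
The kernel of $\beta_*$ is a quotient of $\rH^0(X,V/L)$, while
$h^1(L)\geq g-1-\deg L$ by Riemann--Roch. Subtracting gives the inequality.
\end{proof}

\section{Semistability and stability of the underlying bundle}\label{secmain}

\subsection{When $G$ is arbitrary}

\begin{proof}[Proof of Theorem \ref{thmmain}]
In parts (1) and (2), let $Z$ be the smooth locus of an irreducible component of
$\cY$, and put $c=1$. In part (3), do the same with $\cY_s$, and put $c=0$.
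Choose $t\in Z$ by Lemma \ref{lemfamily}(2), and then $E_P\subset\cE^t_G$ by
Lemma \ref{lemred}. Every nonzero subsheaf of $V=E_P(\gp)$ has rank $\leq m$ and
degree $\leq -c$.

The second fundamental form $\beta$ of $E_P$ is nonzero. Otherwise the
connection would come from $E_P$. In parts (2) and (3) this contradicts
irreducibility, since the monodromy does not depend on $t$. In part (1) it gives
a holomorphic connection on $V$, which is impossible because $\deg V<0$.

By the choice of $t$, the reduction $E_P$ extends over a neighborhood of $t$ in
$Z$. Proposition \ref{propobs} and Lemma \ref{lemrank} now give
\begin{equation}\label{eqcodim}
\codim Z\,\geq\,\rank\beta_*\,\geq\,g-\rank V'-\deg V'
\end{equation}
for some nonzero $V'\subset V$. The right side is at least $g-m+c$.
\end{proof}

\subsection{The case of rank at most four}

\begin{proposition}\label{propsmall}
Let $G=\mathrm{GL}(r,\CC)$ with $r\leq 4$. Suppose either that $n=0$, or that
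$\nabla_0$ is irreducible and $r$ divides the degree of the underlying vector
bundle. Then $\codim\cY\geq g$.
\end{proposition}

\begin{proof}
Choose $Z\subset\cY$ and $t$ as above, and let $E$ be the vector bundle on
$\cX_t$. In both cases its slope $\mu$ is an integer. Among the
Harder--Narasimhan quotients of $E$, consider the last of slope $>\mu$ and the
first of slope $<\mu$. If their ranks are $a$ and $b$, their slopes are
$\geq\mu+1/a$ and $\leq\mu-1/b$. As $a+b\leq 4$, we have $1/a+1/b\geq 1$. If the
two quotients are not consecutive, then one of slope $\mu$ lies between them,
and so $a=1$ or $b=1$.

In either case two consecutive slopes differ by at least one. Let $F\subset E$
be the step of the filtration between them. It defines a reduction with
$V=F^*\otimes(E/F)$, and $V$ is filtered by semistable bundles of slope
$\leq -1$. So $\deg V'\leq-\rank V'$ for all $V'\subset V$. The proof of
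\eqref{eqcodim} applies to this reduction and gives $\codim Z\geq g$.
\end{proof}

\section{Isomonodromic deformations that are not semistable}\label{seccounter}

In this section we prove Theorem \ref{thmcounter}. Three points of $\PP^1$ have
no moduli, so a destabilizing subbundle pulled back from $(\PP^1,\{0,1,\infty\})$
persists as long as the map to this pointed line does. We find such maps on
unramified covers of our curves, and then take direct images.

\begin{lemma}\label{lempush}
Let $\pi:X'\longrightarrow X$ be an unramified Galois cover of compact connected
Riemann surfaces, with group $\Gamma$. Let $W$ be a vector bundle on $X'$ with a
logarithmic connection whose poles lie over a finite set $D\subset X$.
\begin{enumerate}
\item If $W$ is not semistable, then neither is $\pi_*W$.
\item Suppose that the local system of $W$ is irreducible, and is not isomorphic
to that of $\gamma^*W$ for any $\gamma\neq 1$ in $\Gamma$. Then the induced
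logarithmic connection on $\pi_*W$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi^*\pi_*W=\bigoplus_{\gamma}\gamma^*W$, and likewise for subbundles
of $W$. So $\pi_*$ divides slopes by $|\Gamma|$, which gives (1). In (2), which
is Mackey's criterion, the summands are irreducible and pairwise nonisomorphic.
A flat subbundle of $\pi_*W$ over $X\setminus D$ therefore pulls back to a sum
of some of them. This sum is $\Gamma$--invariant, so it is zero or everything.
\end{proof}

It suffices to treat $(g,n)=(1,1)$ and $(g,n)=(g,0)$ with $g\geq 2$. Indeed,
forgetting marked points is a surjective submersion of Teichm\"uller spaces, and
we can pull the examples back along it. If a nonzero residue is wanted at each
new point, tensor with the line bundle of the new sections, equipped with the
logarithmic connection $\mathrm{d}$. This changes neither the monodromy nor the
set $\cY$.

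\subsection{The case of genus one}

Consider the local system on $\PP^1\setminus\{0,1,\infty\}$ whose monodromies at
$0$ and $1$ are
$$
A\,=\,\begin{pmatrix}1&2\\0&1\end{pmatrix}\, ,\qquad
B\,=\,\begin{pmatrix}1&0\\-2&1\end{pmatrix}\, .
$$
The product $AB$ has trace $-2$ and is not scalar. Let $W_0$ be Deligne's
extension \cite{De}, that is, the logarithmic extension whose residues have
eigenvalues with real part in $[0,1)$. These eigenvalues are zero at $0$ and
$1$, and both are $1/2$ at $\infty$. Hence $\deg W_0=-1$. As $W_0$ is a sum of
two line bundles, it is not semistable.

Now $\cT_{1,1}$ is the upper half plane $\HH$, with
$\cX_t=\CC/(\mathbb{Z}+t\mathbb{Z})$ and $\cD$ the zero section. Let
$e_1,e_2,e_3$ be the values of the Weierstrass function $\wp$ at the three
points of order two. Then
$$
h\,=\,\frac{(\wp-e_1)(e_2-e_3)}{(\wp-e_3)(e_2-e_1)}\,:\,\cX\,\longrightarrow\,
\PP^1
$$
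is holomorphic and has degree two on each fiber. The set $h^{-1}\{0,1,\infty\}$
consists of the three sections of order two, along which $h$ ramifies. Let
$\pi:\cX\longrightarrow\cX$ be multiplication by $2$. It is unramified of degree
four and sends these sections to $\cD$. Therefore
$$
\cE\,:=\,\pi_*h^*W_0
$$
is a vector bundle of rank $8$ with an integrable logarithmic connection on
$(\cX,\cD)$. On each fiber, the pullback of a destabilizing subbundle of $W_0$
destabilizes $h^*W_0$. By Lemma \ref{lempush}(1), no $\cE\vert_{\cX_t}$ is
semistable.

The monodromy group of $h^*W_0\vert_{\cX_t}$ has index at most two in
$\langle A,B\rangle$. So it contains $A^2$ and $B^2$, which have no common
eigenvector. The local monodromy is trivial at the origin. At the points of
order two it is conjugate to $A^2$, $B^2$ and $(AB)^{-2}$, all of which are
nontrivial. Hence no translation of order two preserves the isomorphism class of
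this local system. By Lemma \ref{lempush}(2), the connection on
$\cE\vert_{\cX_t}$ is irreducible. This proves Theorem \ref{thmcounter}(1).

\subsection{The case of genus at least two}

Let $S$ be a small polydisc in the space of tuples $a=(a_1,\ldots,a_{2g+1})$ of
distinct complex numbers with $a_{2g}=0$ and $a_{2g+1}=1$. Let
$\cC\longrightarrow S$ be the family of smooth projective curves of genus $g$
$$
y^2\,=\,(x-a_1)\cdots(x-a_{2g+1})\, .
$$
The divisor of $x-a_i$ on $\cC$ is even, so locally $x-a_i$ has a meromorphic
square root $u_i$. The choices of $(u_1,u_2,u_3,u_4)$ up to a common sign form
an unramified cover
$$
\pi\,:\,\cC'\,\longrightarrow\,\cC
$$
of degree $8$, with group $\Gamma=\{\pm1\}^4/\pm1$. A function in $\CC(x)$ is a
square in $\CC(x,y)$ only if it is a square, or $y^2$ times a square, in
$\CC(x)$. Since $2g+1\geq 5$, no nonempty product of distinct $x-a_i$ with
$i\leq 4$ is of this form. So each fiber $\cC'_a$ is connected.

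Consider the cross-ratio $h$ of the $u_i$, a meromorphic function on $\cC'$:
\begin{equation}\label{eqh}
h=\frac{(u_1-u_2)(u_3-u_4)}{(u_1-u_3)(u_2-u_4)}\, ,\qquad
1-h=\frac{(u_1-u_4)(u_2-u_3)}{(u_1-u_3)(u_2-u_4)}\, .
\end{equation}
Let $\Delta\subset\mathrm{PSL}(2,\mathbb{R})$ be the triangle group of type
$(4,4,4)$. The quotient map $\HH\longrightarrow\HH/\Delta=\PP^1$ has
ramification index four over $0,1,\infty$ and is unramified elsewhere.

\begin{lemma}\label{lemlift}
The function $h$ lifts to a holomorphic map $f$ from the universal cover of
$\cC'$ to $\HH$, equivariant for a homomorphism
$\rho:\pi_1(\cC')\longrightarrow\Delta$. On each fiber $\cC'_a$, the map $f$ is
nonconstant, and no $\gamma\neq 1$ in $\Gamma$ preserves the divisor of zeros of
$\mathrm{d}f$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{equnit}
(u_i-u_j)(u_i+u_j)\,=\,a_j-a_i\, .
\end{equation}
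It shows that $u_i-u_j$, for $i\neq j$, is holomorphic and nonzero where
$x\neq\infty$. There $h$ omits the values $0,1,\infty$.

Near $x=\infty$, take a fiber coordinate $z$ with $x=z^{-2}$. The eight sheets
of $\cC'$ are
$$
u_i\,=\,\epsilon_i\,z^{-1}\sqrt{1-a_iz^2}\, ,\qquad
\epsilon=(\epsilon_1,\ldots,\epsilon_4)\in\{\pm1\}^4/\pm1\, .
$$
If $\epsilon_i\neq\epsilon_j$, then $u_i-u_j$ is $z^{-1}$ times a unit.
Otherwise this holds for $u_i+u_j$. So by \eqref{equnit}, in both cases
\begin{equation}\label{eqorder}
u_i-u_j\,=\,z^{\epsilon_i\epsilon_j}\cdot(\text{a unit, holomorphic in $z$ and
$a$})\, .
\end{equation}
By \eqref{eqh}, the functions $h$ and $1-h$ are units times powers of $z$, with
respective exponents
$$
(\epsilon_1-\epsilon_4)(\epsilon_2-\epsilon_3)\qquad\text{and}\qquad
(\epsilon_1-\epsilon_2)(\epsilon_4-\epsilon_3)\, .
$$
Both exponents lie in $\{0,4,-4\}$. Thus $h$ is a holomorphic map to $\PP^1$. It
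takes a value in $\{0,1,\infty\}$ only at $z=0$ on the three sheets with exactly
two positive signs. There $h$, $1-h$ or $1/h$ is $z^4$ times a unit, and so has
a holomorphic fourth root. Hence $h$ is nonconstant on each fiber and lifts
locally to $\HH$. Two lifts on a connected open set differ by a unique element
of $\Delta$, so analytic continuation gives $f$ and $\rho$.

Now fix $a$. From $\mathrm{d}u_i=\mathrm{d}x/(2u_i)$ we get
$\mathrm{d}\log(u_i-u_j)=-\mathrm{d}x/(2u_iu_j)$, and hence
$$
\frac{\mathrm{d}h}{h}\,=\,-\,\frac{(u_1-u_4)(u_2-u_3)}{2\,u_1u_2u_3u_4}\,
\mathrm{d}x\, .
$$
By \eqref{eqorder}, this form has order
$1+\epsilon_1\epsilon_4+\epsilon_2\epsilon_3$ at $z=0$. On the three sheets with
two positive signs, $\mathrm{d}f$ does not vanish at $z=0$. On the other five we
have $h\neq 0,1,\infty$, so $\mathrm{d}f$ and $\mathrm{d}h/h$ have the same
order. This order is $3$ if all the signs agree, and $1$ otherwise. An element
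of $\Gamma$ preserving the divisor of $\mathrm{d}f$ must therefore fix the sheet
$(1,1,1,1)$, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}(2)]
Identify $\mathfrak{sl}(2,\CC)$ with the space of vector fields
$q(w)\partial_w$ on $\HH$, where $q$ is a polynomial of degree at most two. Let
$\cW$ be the flat bundle on $\cC'$ with this fiber and with monodromy
$\mathrm{Ad}\circ\rho$. Then
$$
\cE\,:=\,\pi_*\cW
$$
is a flat bundle of rank $24$ on $\cC$. Fix $a\in S$ and put
$W=\cW\vert_{\cC'_a}$. We check the hypotheses of Lemma \ref{lempush}.

As for the bundles attached to projective structures \cite{Gu}, filter $W$ by
the order of vanishing of a vector field at the point $f$. The smallest step is
the line subbundle $N$ spanned by $(w-f)^2\partial_w$, and the successive
quotients are
$$
N\,=\,f^*\rT^*\HH\, ,\qquad \cO\, ,\qquad N^{-1}\,=\,f^*\rT\HH\, .
$$
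The Poincar\'e metric is $\Delta$--invariant and negatively curved, and $f$ is
nonconstant. Hence $\deg N>0$. As $\deg W=0$, the bundle $W$ is not semistable.

The map $f$ induces a nonconstant holomorphic map from the compact curve
$\cC'_a$ to $\HH/\rho(\pi_1(\cC'_a))$. So $\rho(\pi_1(\cC'_a))$ is a cocompact
Fuchsian group. It is thus Zariski dense in $\mathrm{PSL}(2,\CC)$, and the local
system of $W$ is irreducible.

A line bundle of positive degree has no nonzero map to $\cO$ or $N^{-1}$. So $N$
is the only line subbundle of $W$ of positive degree. The homomorphism
$N\longrightarrow(W/N)\otimes K_{\cC'_a}$ induced by the connection sends
$(w-f)^2\partial_w$ to $-2(w-f)\partial_w\otimes\mathrm{d}f$. Therefore the
divisor of $\mathrm{d}f$ depends only on the isomorphism class of the flat
bundle $W$. By Lemma \ref{lemlift}, the flat bundles $\gamma^*W$ and $W$ are not
isomorphic for $\gamma\neq 1$.

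By Lemma \ref{lempush}, the flat bundle $\cE\vert_{\cC_a}$ is irreducible and
not semistable, for every $a\in S$. Let $\nabla_0$ be its connection for one
value of $a$. A marking of the family $\cC$ gives a holomorphic map
$\phi:S\longrightarrow\cT_{g,0}$. The flat bundle $\cE$ is the pullback under
$\phi$ of the universal isomonodromic deformation of $\nabla_0$, because the two
have the same monodromy. Hence $\phi(S)\subset\cY$.

A hyperelliptic curve determines its branch points up to a M\"obius
transformation, and we have fixed three of them at $0,1,\infty$. So $\phi$ has
finite fibers, and $\dim\cY\geq\dim S=2g-1$. We conclude that
$$
\codim\cY\,\leq\,(3g-3)-(2g-1)\,=\,g-2\, .
$$
Since $\cY\subset\cY_s$, this contradicts all three parts of Assertion
\ref{claim}.
\end{proof}

For $g=2$ it follows that $\cY=\cT_{2,n}$. For $g\geq 3$ our examples, unlike
those of \cite{LL1}, are shown to fail semistability only over hyperelliptic
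curves. On the other hand, they show that even for a fixed group $G$, Assertion
\ref{claim} does not become true in large genus.

\end{document}
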